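\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uX}{\underline{X}}

\title{\scshape Trials and promises in promotion contests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal allocates one task over time among workers who compete for a promotion. The main theorem of Durandard (2023) states that an \emph{index contest} is optimal among all implementable contests. I show that this is false. In a two-worker example that meets all of his assumptions, the principal does strictly better by promising the promotion to a worker who has failed, should his rival fail too. I then give a short proof of a corrected theorem. If each worker has a constant cost or a type that never jumps down, the index contest, with an index that accounts for the worker's option to quit, attains the supremum over all contests made of self-enforcing trials. With one worker it is optimal without restriction.
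\end{abstract}

\section*{Introduction}

An organization with one senior position to fill can test its candidates by giving them a demanding task, one at a time. They accept the work because they hope to be promoted, so the promotion must pay for the experimentation that it ends. Durandard (2023) models this as a bandit problem whose arms may refuse to be pulled. His main result, Theorem 2.4, is that the best implementable contest gives the task to the worker with the highest index and promotes the first worker to reach a personal threshold.\footnote{All references are to the arXiv version of August 2023.}

My aim was a simpler proof of that theorem. \emph{No proof at full strength exists, because the statement is false.} Theorem~\ref{thm:false} gives a counterexample that can be checked by hand. After every candidate has failed, the promotion may cost the principal very little, yet a failed candidate still values it. By promising it to the first worker in that event, she can test him for longer. The index contest makes no such promise.

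Theorem~\ref{thm:main} is what I can prove instead. It departs from the original statement in three ways.
\begin{enumerate}
\item The index contest is compared with sequences of trials, each of which motivates its worker by itself.
\item The index is the retirement value of the one-worker problem \emph{with} its participation constraint. It agrees with Durandard's index in the standard learning models.
\item A worker whose type can jump down must have a constant cost of effort.
\end{enumerate}
Examples show that none of these changes can simply be dropped. The proof rests on an inequality for a single trial, Lemma~\ref{lem:trial}. It needs no existence theorem for optimal contests, no convergence of filtrations and no strong duality, and it uses none of Durandard's lemmas.

Sections~\ref{sec:model} and~\ref{sec:results} present the model and the results. Section~\ref{sec:example} gives the counterexample and Section~\ref{sec:proof} the proof of the corrected theorem. Section~\ref{sec:ext} discusses the second and third changes.

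\paragraph{Literature:} The model, the index contest, and the plan of solving the one-worker problem for every outside option are Durandard's. I know of no other proof of his theorem and no earlier counterexample.

Thresholds that fall with the running minimum come from McClellan (2022), on whom Durandard builds. I borrow the idea of a weight on the agent's payoff that rises at new minima; see also Marcet and Marimon (2019). Those papers obtain their multipliers from duality. Here the weight is chosen trial by trial, by the intermediate value theorem.

The passage to several workers is classical. The upper bound is the integral of Whittle (1980), which Brown and Smith (2013) show to be a bound for general superprocesses. The payoff calculation uses the prevailing charges of Weber (1992). Index rules in continuous time are due to Mandelbaum (1987) and El Karoui and Karatzas (1994, 1997).

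\section{Model}\label{sec:model}

\subsection{Actions and payoffs}

A principal (she) faces $N$ workers (he). All discount at rate $r>0$. Worker $i$ has a type process $X^i$, a c\`adl\`ag Feller process on an interval $\mathcal X^i$ with respect to a filtration $\mathcal F^i$. The filtrations are independent and satisfy the usual conditions. A type moves only while its worker works.

A \emph{contest} is a triple $(T,\tau,d)$. The delegation process $T=(T^1,\dots,T^N)$ records how long each worker has worked. It starts at zero, is nondecreasing with total speed at most one, and satisfies $\{T(t)\le s\}\in\bigvee_i\mathcal F^i_{s^i}$ for all $s\in[0,\infty)^N$. Let $\mathcal G_t$ be the information revealed by time $t$. At the $\mathcal G$-stopping time $\tau$, the principal promotes worker $d\in\{1,\dots,N\}$ or, if $d=0$, takes an outside option $W>0$.

Work yields her a flow $\pi^i$ and costs the worker a flow $c^i$. Promotion is worth $g^i>0$ to him, and he then keeps the task forever, which is worth
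$R^i(x)=\E_x\int_0^\infty e^{-rt}\pi^i(X^i_t)\,dt$
to her. Her payoff is
\[
\E\Big[\sum_i\int_0^\tau e^{-rt}\pi^i(X^i_{T^i(t)})\,dT^i(t)
+e^{-r\tau}\Big(W\one_{\{d=0\}}+\sum_iR^i(X^i_{T^i(\tau)})\one_{\{d=i\}}\Big)\Big].
\]
Before $\tau$, worker $i$'s continuation value is
\[
U^i_t=\E\Big[e^{-r(\tau-t)}g^i\one_{\{d=i\}}-\int_t^\tau e^{-r(s-t)}c^i(X^i_{T^i(s)})\,dT^i(s)\Bigm|\mathcal G_t\Big].
\]
A worker can secure zero by never working again. The principal can hold him to zero by committing to take her outside option after any shirking. So a contest is \emph{implementable} exactly when $U^i_t\ge0$ for all $i$ and $t$.

\subsection{Workers' types}

The following assumptions are made for every worker.

\begin{assumption}\label{a:order}
Copies of $X^i$ started from $x\le x'$ can be coupled so that they stay ordered and are both Markov in a common filtration.
\end{assumption}
\begin{assumption}\label{a:up}
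From any $x$, the process $X^i$ enters $(x,\infty)$ immediately, almost surely.
\end{assumption}
\begin{assumption}\label{a:pay}
The reward $\pi^i\ge0$ is nondecreasing and $R^i$ is finite. The cost $c^i\ge0$ is nonincreasing and bounded.
\end{assumption}
\begin{assumption}\label{a:jump}
Either $c^i$ is constant or $X^i$ has no downward jumps.
\end{assumption}

The first three are among Durandard's assumptions, except for the bound on $c^i$, which his proof also uses. The fourth replaces his requirement that all jumps have the same sign. It allows every diffusion and, with constant costs, jumps of both signs.

\section{Main Results}\label{sec:results}

\subsection{The index contest}

Consider one worker and drop the superscript. A \emph{contract} is a possibly randomized stopping time $\tau$ and a decision to promote him ($d=1$) or dismiss him ($d=0$). He works until $\tau$. The contract is \emph{feasible} if his continuation value $U_t$ is always nonnegative. When dismissal pays her $M\ge0$, the principal gets
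\[
\Pi=\E_x\Big[\int_0^\tau e^{-rt}\pi(X_t)\,dt+e^{-r\tau}\big(dR(X_\tau)+(1-d)M\big)\Big].
\]
Let $\phi(x,M)$ be the supremum of $\Pi$ over feasible contracts. The worker's \textbf{index} is
\[
\gamma(x)=\inf\{M\ge0:\phi(x,M)=M\}.
\]

Next let $\theta_P=\inf\{t:X_t\ge P\}$. If he is to be promoted at $\theta_P$ and quits at a stopping time $\sigma$, the worker gets
\[
u_P(\sigma)=ge^{-r\theta_P}\one_{\{\theta_P\le\sigma\}}-\int_0^{\sigma\wedge\theta_P}e^{-rt}c(X_t)\,dt .
\]
Put $w(x,P)=\sup_\sigma\E_xu_P(\sigma)$. His \textbf{promotion threshold} is the target at which he stops gaining from work:\footnote{Durandard expresses this requirement through the limit of the worker's payoff as his initial type falls to his quitting level. For a diffusion that limit is zero for every target, so I use $w$.}
\[
\bar P(x)=\inf\{P:w(x,P)=0\}.
\]
With $\uX_t=\inf_{s\le t}X_s$, define
\[
\theta=\inf\{t:X_t\ge\bar P(\uX_t)\},\qquad G_t=\gamma(\uX_{t\wedge\theta}).
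\]

\begin{definition}
The \textbf{index contest} gives the task to the worker with the highest $G^i_{T^i(t)}$, with ties going to the lowest label. It promotes worker $i$ once he has worked for time $\theta^i$. It takes the outside option once no $G^i_{T^i(t)}$ exceeds $W$.
\end{definition}

Durandard describes his index in words as I define $\gamma$, but his formula omits the participation constraint. It is the smallest lump sum $M$ for which the principal would immediately give up the stream
\begin{equation}\label{eq:h}
h_t=\pi(X_t)\one_{\{t<\theta\}}+rR(X_\theta)\one_{\{t\ge\theta\}},
\end{equation}
were she free to exchange it for $M$ at any stopping time. His contest uses the running minimum of this index in place of $G$. I call it the \emph{original index contest}. Proposition~\ref{prop:same} gives conditions under which the two contests coincide.

\subsection{Optimality}

\begin{theorem}\label{thm:false}
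There is a two-worker environment, satisfying Assumptions 1--7 of Durandard (2023), in which an implementable contest pays the principal strictly more than the original index contest.
\end{theorem}

The environment also satisfies Assumptions~\ref{a:order}--\ref{a:jump}, and the two index contests coincide in it. So the class of competing contests has to be restricted.

\begin{definition}
A \textbf{trial} is a feasible contract for one worker, in which dismissal returns him to the pool. A \textbf{trial contest} is a sequence of trials, finitely many in any bounded time interval, that ends when a worker is promoted or the principal takes her outside option between trials.
\end{definition}

The choice of worker and the terms of each trial may depend on the whole history and on lotteries. Trials may have length zero. The restriction is that a worker must be willing to go through each trial for the promotion he can win in that trial.

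\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:order}--\ref{a:jump}, the index contest is implementable, and its payoff is the supremum of the payoffs of all trial contests. If $N=1$, it is optimal among all implementable contests.
\end{theorem}

When running minima move only by isolated jumps, as under bad news, the index contest is itself a trial contest. In general it may switch workers infinitely often in finite time, and its payoff is then a limit of payoffs of trial contests.

\section{The value of a promise}\label{sec:example}

This section proves Theorem~\ref{thm:false}. Let $\mathcal N^1,\mathcal N^2$ be independent Poisson processes of rate one, and take
\[
X^i_t=x^i+t-\mathcal N^i_t\log1000,\qquad x^1=\log4,\quad x^2=0,
\]
\[
r=1,\qquad \pi(x)=e^x,\qquad c=1,\qquad g=4,\qquad W=\tfrac1{10}.
\]
Since $\E_xe^{X_t}=e^{x+t/1000}$, we have $R(x)=\kappa e^x$ with $\kappa=1000/999$. The types are independent L\'evy processes on $\mathbb R$ that drift up at unit speed and jump only down. Durandard's Assumptions 1--6 are therefore immediate. I check his Assumption 7 below.

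\paragraph{Thresholds:} Suppose a worker is promoted if he works for time $s$ without a jump, and is dismissed at a jump. His payoff is
\begin{equation}\label{eq:s}
4e^{-2s}-\int_0^se^{-2t}\,dt=\tfrac12\big(9e^{-2s}-1\big).
\end{equation}
It vanishes at $s=\log3$, and a jump before that time takes him below his starting type $m$. A higher target gives him a negative payoff from working until he reaches it or falls below $m$. So Durandard's threshold is $m+\log3$. So is mine, since conditioning on the first jump gives $w(m,m+\log3)\le\frac49w(m,m+\log3)$.

Call the trial with $s=\log 3$ the \emph{standard trial}. It is feasible by \eqref{eq:s}. Its discounted probability of failure is $\int_0^{\log3}e^{-2t}dt=\frac49$. From type $x$ its expected reward, including the reward after promotion, is $ae^x$, where
\[
a=\int_0^{\log3}e^{-t}\,dt+\frac\kappa3=1+\frac1{2997}.
\]
A worker who fails his first standard trial has $R\le12\kappa/1000<W$. For each worker, then, one standard trial followed by the outside option beats immediate promotion. This is Durandard's Assumption 7.

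\paragraph{The original index contest:} Before promotion, the index of the stream \eqref{eq:h} lies between $R(X_t)$ and $R(\uX_t+\log3)$. The first is the value of never stopping, and the second bounds all future flows. Hence worker 1's index is at least $4\kappa$ throughout his first trial. Worker 2's lies in $[\kappa,3\kappa]$ before and during his. After a failure, either index is at most $36\kappa/1000<W$.

The contest therefore gives a standard trial to worker 1, then one to worker 2, and then takes the outside option. It pays
\[
4a+\tfrac49a+\big(\tfrac49\big)^2W<4.47 .
\]

\paragraph{A better contest:} Let worker 1 work until his first jump, however long that takes. Then give worker 2 a standard trial. If worker 2 fails, promote worker 1.

Worker 2's continuation value is nonnegative, as he faces a standard trial. During that trial worker 1 bears no cost, and at its start his continuation value is $4\cdot\frac49=\frac{16}9$. The time to his own jump is exponential, with expected discount factor $\frac12$. At every moment while he works, his continuation value is thus
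\[
\tfrac12\cdot\tfrac{16}9-\tfrac12=\tfrac7{18}>0 .
\]
So the contest is implementable. The principal collects $4\int_0^\infty e^{-t}dt=4$ from worker 1 before his jump, $a/2$ from worker 2, and a nonnegative amount if both fail. Her payoff exceeds $4.5$. \qed

\medskip
The example contradicts the upper bound in Durandard's Proposition 4.5. Its proof values each worker through a retirement problem in which he can be set aside only when his continuation value is zero. Here worker 1 is set aside while he is owed $16/9$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After some preliminaries, the proof has four steps.
\begin{itemize}
\item Section~\ref{sub:threshold} shows that the threshold keeps a worker willing to work, with no rent at his running minimum.
\item Section~\ref{sub:one} shows that this threshold is optimal for one worker, whatever the outside option.
\item Section~\ref{sub:upper} bounds the payoff of every trial contest.
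\item Section~\ref{sub:attain} shows that the index contest attains the bound.
\end{itemize}

\subsection{Preliminaries}

Until Section~\ref{sub:upper} there is one worker. I write $\phi(x)$ when $M$ is fixed. After an increasing change of variable, $\mathcal X$ is bounded.

A Feller process is strong Markov and quasi-left-continuous: if stopping times $\sigma_n$ increase to $\sigma$, then $X_{\sigma_n}\to X_\sigma$ on $\{\sigma<\infty\}$. For a lower set of types $A$, let $\sigma_A=\inf\{t:X_t\in A\}$. At that time $X=\uX$. By quasi-left-continuity, $\sigma_A$ is almost surely also the time at which $\uX$ enters $A$.

A contract matters only through the law of $(X,\tau,d)$, on which the Markov property and feasibility are countably many linear conditions. So the two routine operations of dynamic programming are available (see El Karoui and Tan, 2013). By \emph{conditioning}, the continuation of a feasible contract at a stopping time is a feasible contract from the current type. By \emph{pasting}, one may append at a stopping time nearly optimal contracts, chosen measurably in the current type. Pasting can affect earlier participation constraints, so I check them each time.

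By Assumption~\ref{a:order}, a rule designed for a low type can be run for a high type by following the coupled low path. This raises rewards and lowers costs. Hence $R$, $\phi$, $w(\cdot,P)$, $\gamma$ and $\bar P$ are nondecreasing in the type. Also $w(x,\cdot)$ is nonincreasing. It is right-continuous because Assumption~\ref{a:up} gives $\theta_{P'}\downarrow\theta_P$ as $P'\downarrow P$. Therefore
\begin{equation}\label{eq:wzero}
w(x,P)=0\iff P\ge\bar P(x),
\end{equation}
and in particular $\bar P(x)>x$.

For $\lambda\ge0$, let $V_\lambda(x)$ be the supremum of $\Pi+\lambda U_0$ over feasible contracts, so that $V_\lambda\ge V_0=\phi$. The gain over immediate promotion, $J_\lambda=V_\lambda-R-\lambda g$, is
\begin{equation}\label{eq:J}
J_\lambda(x)=\sup\E_x\Big[e^{-r\tau}(1-d)\big(M-R(X_\tau)-\lambda g\big)-\lambda\int_0^\tau e^{-rt}\big(c(X_t)+rg\big)\,dt\Big].
\end{equation}
Thus $0\le J_\lambda\le(M-\lambda g)^+$. Since $0\le U_0\le g$, it is $g$-Lipschitz in $\lambda$.

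The first lemma says that where stopping is unattractive, the value is at most the payoff from waiting. This holds whether or not waiting is feasible.

\begin{lemma}\label{lem:wait}
Let the value, flow and stopping payoff $(v,k,o)$ be either $(w(\cdot,P),-c,0)$ or $(V_\lambda,\pi-\lambda c,\max\{M,R+\lambda g\})$. Let $I$ be an interval of types below $P$, with exit time $\zeta$, and put
\[
f(x)=\E_x\Big[\int_0^\zeta e^{-rt}k(X_t)\,dt+e^{-r\zeta}v(X_\zeta)\Big].
\]
If $o\le\max\{f,v-\beta\}$ on $I$ for some $\beta>0$, then $v\le f$ on $I$.
\end{lemma}

\begin{proof}
The number $b=\sup_I(v-f)$ is finite because $w$, $V_\lambda-R$ and $c$ are bounded. Take $x\in I$ and a rule admissible for $v$ that stops at $\tau$. By conditioning at $\zeta$ and the Markov property at $\tau$, its payoff exceeds $f(x)$ by at most
\[
\E_x\big[e^{-r\tau}(o-f)(X_\tau);\ \tau<\zeta\big]\le(b-\beta)^+ .
\]
Hence $b\le(b-\beta)^+$, which forces $b\le0$.
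\end{proof}

\subsection{The promotion threshold}\label{sub:threshold}

For a lower set $A$, let $C_A$ be the contract that promotes at $\theta$ or dismisses at $\sigma_A$, whichever comes first.

\begin{lemma}\label{lem:fair}
Every $C_A$ is feasible, and $\mathbb P(\theta=\sigma_A<\infty)=0$.
\end{lemma}

\begin{proof}
Suppose first that the worker is promoted at $\theta$ and never dismissed. I show that his continuation value is always nonnegative, and is zero when $X=\uX$. Fix finite sets of types $D_1\subset D_2\subset\cdots$ whose union is dense and contains every discontinuity of $\bar P$, as well as $\min\mathcal X$ if it exists. I approximate $\theta$ from both sides.

\emph{From below.} Let $P<\bar P(p)$ and $p\le x<P$. Lemma~\ref{lem:wait}, with $I=[p,P)$ and $\beta=w(p,P)$, gives
$w(x,P)\le\E_xu_P(\sigma_{(-\infty,p)})+w(p,P)$. As $w(x,P)\ge w(p,P)$,
\begin{equation}\label{eq:piece}
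\E_xu_P(\sigma_{(-\infty,p)})\ge0 .
\end{equation}
This is trivial for $x\ge P$.

Put $P_n(m)=\bar P(p)-1/n$, where $p$ is the largest point of $D_n$ not above $m$, and $P_n(m)=-\infty$ if there is none. Then $P_n\uparrow\bar P$. Start from any type and running minimum, and let $\theta_n^-=\inf\{t:X_t\ge P_n(\uX_t)\}$. Cut the path at its first passages below the points of $D_n$. The threshold is constant on each piece, so by \eqref{eq:piece} promotion at $\theta^-_n$ gives the worker a nonnegative payoff.

The times $\theta_n^-$ increase to some $s\le\theta$. If $s<\infty$, quasi-left-continuity gives $X_s\ge\bar P(\uX_t)$ for every $t>s$. By Assumption~\ref{a:up}, there are times $t\downarrow s$ with $X_t>X_s$. Hence
\begin{equation}\label{eq:strict}
s=\theta=\inf\{t:X_t>\bar P(\uX_t)\}.
\end{equation}
By bounded convergence, promotion at $\theta$ gives a nonnegative payoff.

\emph{From above.} Start from $X_0=\uX_0$. Cut the path into \emph{stages} at its first entrances into the sets $(-\infty,p]$, $p\in D_n$. In a stage that starts at type $y$, use the threshold $\bar P(y)$. Call the resulting promotion time $\theta_n^+$. Each stage gives the worker at most $w(y,\bar P(y))=0$. The threshold in force at time $t$ is at least $\bar P(\uX_t)$, and converges to it by the choice of the $D_n$. So \eqref{eq:strict} gives $\theta_n^+\to\theta$, and promotion at $\theta$ gives at most zero.

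The continuation value at $\sigma_A$ is therefore zero on $\{\sigma_A\le\theta\}$. It would be $g$ on $\{\sigma_A=\theta<\infty\}$, so that event is null. Dismissal at $\sigma_A$ leaves all earlier continuation values unchanged, so $C_A$ is feasible.
\end{proof}

\subsection{The one-worker case}\label{sub:one}

\begin{lemma}\label{lem:weight}
(i) $J_\lambda$ is nonincreasing in the type.

(ii) If $w(y,P)=0$ and $j=\inf_{z<P}J_\lambda(z)>0$, then $V_\lambda(y)=\phi(y)$.
\end{lemma}

\begin{proof}
(i) Let $y<x$. If $c$ is constant, run any feasible contract for $x$ on the coupled type $y$. It stays feasible, and the expectation in \eqref{eq:J} does not fall.

If $X$ has no downward jumps, start from $x$ and condition at the first visit to $y$. An earlier dismissal contributes at most $M-R(y)-\lambda g\le J_\lambda(y)$ to \eqref{eq:J}. An earlier promotion contributes $0\le J_\lambda(y)$. The continuation contributes at most $J_\lambda(y)$, and the flow term is nonpositive. So $J_\lambda(x)\le J_\lambda(y)$.

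(ii) Fix $\eta\in(0,g)$ and $\delta>0$, and take a feasible contract within $\delta$ of $V_\lambda(y)$. Set $U_t=gd$ for $t\ge\tau$, and define
\[
\nu=\inf\{t:U_t\le\eta\},\qquad B=\{\tau<\nu,\ X_\tau<P\}.
\]
On $\{\tau<\nu\}$ the worker is promoted. On $B$, with probability $\eta/g$, replace that promotion by a nearly optimal contract for $V_\lambda(X_\tau)$. This lowers $U_t$ by at most $\eta$ before $\nu$, and changes nothing once $\nu$ has occurred. So the new contract is feasible. Up to an arbitrarily small error, it raises $\Pi+\lambda U_0$ by at least $(\eta/g)\,j\,\E[e^{-r\tau};B]$. Hence $\E[e^{-r\tau};B]\le g\delta/(\eta j)$.

Now evaluate the worker's payoff from the original contract at time $\tau\wedge\nu$. On $\{\tau<\nu\}\setminus B$ we have $\theta_P\le\tau$, so
\[
U_0\le\eta+g\,\E[e^{-r\tau};B]+\E_yu_P(\tau\wedge\nu)\le\eta+\frac{g^2\delta}{\eta j}.
\]
Since $V_\lambda(y)-\delta\le\phi(y)+\lambda U_0$, the claim follows on letting $\delta\to0$ and then $\eta\to0$.
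\end{proof}

Part (i) is the only place where Assumption~\ref{a:jump} is used. The next lemma is the main step: the principal loses nothing by starting with a trial whose target is $\bar P(y)$.

\begin{lemma}\label{lem:trial}
Let $A$ be a lower set outside of which $\phi\ge M+\beta$, for some $\beta>0$. Let $y\notin A$, $P=\bar P(y)$ and $\zeta=\sigma_A\wedge\theta_P$. Then
\[
\phi(y)\le\E_y\Big[\int_0^\zeta e^{-rt}\pi(X_t)\,dt
+e^{-r\zeta}\Big(R(X_\zeta)\one_{\{\theta_P<\sigma_A\}}+\phi(X_\zeta)\one_{\{\sigma_A<\theta_P\}}\Big)\Big].
\]
\end{lemma}

\begin{proof}
The function $j(\lambda)=\inf_{z<P}J_\lambda(z)$ is continuous and vanishes for large $\lambda$. Fix $\varepsilon>0$. If $j(0)=0$, take $\lambda=0$. Otherwise take $\lambda$ with $0<j(\lambda)\le\varepsilon$.

Lemma~\ref{lem:wait} applies to $V_\lambda$ on $I=\{z<P\}\setminus A$. Indeed $M\le V_\lambda-\beta$ there. If $j(\lambda)>0$, then $R+\lambda g\le V_\lambda-j(\lambda)$ on $I$. If not, then $\lambda=0$, and $R\le f$ because $V_0\ge R$. Thus $\phi(y)\le V_\lambda(y)\le f(y)$.

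At an upper exit, $V_\lambda\le R+\lambda g+\varepsilon$ by Lemma~\ref{lem:weight}(i). At a lower exit, $X_\zeta\le y$, so $w(X_\zeta,P)=0$ by \eqref{eq:wzero}. There $V_\lambda=\phi$, by Lemma~\ref{lem:weight}(ii) or because $\lambda=0$. So $f(y)$ exceeds the right side of the claimed inequality by at most
\[
\lambda\,\E_yu_P(\sigma_A)+\varepsilon\le\lambda\,w(y,P)+\varepsilon=\varepsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:one}
For every $M\ge0$, the contract $C_A$ with $A=\{\gamma\le M\}$ attains $\phi(x,M)$.
\end{proposition}

\begin{proof}
The difference $\phi(x,M)-M$ is nonnegative, continuous and nonincreasing in $M$. So $A=\{\phi=M\}$. For $\beta>0$, put $A_\beta=\{\phi<M+\beta\}$ and $\sigma_\beta=\sigma_{A_\beta}$.

Apply Lemma~\ref{lem:trial} in turn to the finitely many stages that define $\theta_n^+$, stopping at $\sigma_\beta$. For a stage starting at $y$, the lower set is $A_\beta$ together with all types at or below the next point of $D_n$ under $y$. Subtracting the reward from keeping the worker forever gives
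\[
\phi(x)-R(x)\le\E_x\big[e^{-r\sigma_\beta}(\phi-R)(X_{\sigma_\beta});\ \sigma_\beta<\theta_n^+\big].
\]
The integrand is bounded and $\theta_n^+\to\theta$. By Lemma~\ref{lem:fair}, the inequality holds with $\theta$ in place of $\theta_n^+$.

Next, $\phi(X_{\sigma_\beta})\le M+\beta$ almost surely. This is clear when $X_{\sigma_\beta}\in A_\beta$. Otherwise $X_{\sigma_\beta}=p=\sup A_\beta$, and $X$ enters $A_\beta$ immediately from $p$, by Blumenthal's zero-one law. For $p'<p$ and $\sigma'=\sigma_{(-\infty,p']}$, conditioning at $\sigma'$ gives
\[
\phi(p)\le\E_p\int_0^{\sigma'}e^{-rt}\pi(X_t)\,dt+\phi(p'),
\]
since $\phi(p')$ also bounds $M$ and $R(X_{\sigma'})$. As $p'\uparrow p$ we have $\sigma'\downarrow0$, so $\phi(p)\le M+\beta$.

It follows that $\phi(x)\le\Pi(C_{A_\beta})+\beta$. Let $\beta\downarrow0$. Then $\sigma_\beta\uparrow\sigma_A$, because $\phi(\uX_t)>M$ for $t<\sigma_A$. A contract with dismissal time $\rho$, taken to be infinite after a promotion, pays
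\begin{equation}\label{eq:rho}
\Pi=M+\E_x\int_0^\rho e^{-rt}\big(\pi(X_t)-rM\big)\,dt.
\end{equation}
The dismissal times of $C_{A_\beta}$ converge to that of $C_A$, by Lemma~\ref{lem:fair} again. So $\phi(x)\le\Pi(C_A)$, and $C_A$ is feasible.
\end{proof}

The optimal dismissal time is thus $\rho(M)=\inf\{t:G_t\le M\}$. The function $\phi(x,\cdot)$ is a supremum of affine functions with slopes in $[0,1]$, and Proposition~\ref{prop:one} makes $\E_xe^{-r\rho(M)}$ a subgradient at $M$. So its right derivative $\alpha(x,M)$ equals $\E_xe^{-r\rho(M)}$ for almost every $M$. By \eqref{eq:rho}, $\phi(x,M)-M\to0$ as $M\to\infty$. Integrating,
\begin{equation}\label{eq:env}
\phi(x,M)-M=\int_M^\infty\big(1-\alpha(x,M')\big)\,dM'=\E_x\int_0^\infty re^{-rt}(G_t-M)^+\,dt .
\end{equation}
Comparing \eqref{eq:env} with \eqref{eq:rho} gives
\begin{equation}\label{eq:charge}
\E_x\int_0^\infty e^{-rt}\one_{\{G_t>M\}}\big(\pi(X_t)-rG_t\big)\,dt=0 .
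\end{equation}
For $M>0$, taking limits from below gives the same identity with $\{G_t\ge M\}$.

\subsection{An upper bound for trial contests}\label{sub:upper}

For a profile of types $x=(x^1,\dots,x^N)$, define Whittle's integral
\[
\Phi(x)=W+\int_W^\infty\Big(1-\prod_i\alpha^i(x^i,M)\Big)\,dM\ \ge W.
\]
Fix $i$. The product $Q(M)=\prod_{j\ne i}\alpha^j(x^j,M)$ is the distribution function of a probability on $[W,\infty)$, and it does not depend on $x^i$. Write $1-\alpha^iQ=(1-Q)+Q(1-\alpha^i)$. Then \eqref{eq:env} and Fubini's theorem give
\[
\Phi(x)=\int_{[W,\infty)}\phi^i(x^i,M)\,dQ(M).
\]

Take any trial $(\tau,d)$ for worker $i$. On dismissal, paste a nearly optimal contract against $M$. This can only raise his earlier continuation values, so the result is feasible. Hence
\[
\phi^i(x^i,M)\ge\E\Big[\int_0^\tau e^{-rt}\pi^i(X^i_t)\,dt+e^{-r\tau}\big(dR^i(X^i_\tau)+(1-d)\phi^i(X^i_\tau,M)\big)\Big].
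\]
Integrate against $dQ$. Then $\Phi(x)$ is at least the expected reward from the trial plus, on dismissal, the discounted value of $\Phi$ at the new profile. It is also at least the outside option. Iterate over the first $n$ steps of a trial contest, drop the nonnegative remainder, and let $n\to\infty$. By monotone convergence, every trial contest pays at most $\Phi(x)$.

\subsection{The index contest attains the bound}\label{sub:attain}

The index contest serves the pairs $(i,s)$ with $G^i_s>W$, where $s$ is time on worker $i$'s own clock. It orders them by decreasing $G^i_s$, then by $i$, then by $s$. So $(i,s)$ is served at calendar time $s+L^i(G^i_s)$, where
\[
L^i(y)=\sum_{j<i}\rho^j(y-)+\sum_{j>i}\rho^j(y).
\]
For nonincreasing adapted processes $G^i$, this ordering defines a delegation process. That is the construction of El Karoui and Karatzas (1997), which Durandard also uses to define his contest, and it is the only bandit result I take as given. Since $G^i$ is constant after $\theta^i$, a worker who reaches $\theta^i$ keeps the task forever, as promotion requires.

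Worker $i$'s rewards, costs and prize at own time $s$ are thus discounted by $e^{-rs}q^i(G^i_s)$, where
\[
q^i(y)=\one_{\{y>W\}}\,e^{-rL^i(y)}=\int_0^1\one_{\{q^i(y)>z\}}\,dz .
\]
The function $q^i$ is nondecreasing and depends only on the other workers' paths. Given those paths, each set $\{q^i>z\}$ is a half-line. So worker $i$ faces an average over $z$ of the contracts $C_{A_z}$, where $A_z=\{q^i\circ\gamma^i\le z\}$.

\paragraph{Implementability:} Add the other workers' entire filtrations to $\mathcal F^i$. By independence, $X^i$ is still Markov. In the enlarged filtration, $T^i(t)$ is a stopping time whose $\sigma$-field contains $\mathcal G_t$. By Lemma~\ref{lem:fair}, each $C_{A_z}$ has a nonnegative continuation value at that time. Averaging over $z$ and conditioning on $\mathcal G_t$ gives $U^i_t\ge0$.

\paragraph{Payoff:} Apply \eqref{eq:charge} for each $z$. The principal's expected payoff is unchanged if each flow $\pi^i(X^i_s)$ is replaced by $rG^i_s$. Treat the outside option as a flow $rW$. For $M\ge W$, her flow then exceeds $rM$ exactly on an initial interval of length $\sum_i\rho^i(M)$. By independence, her payoff is
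\[
W+\int_W^\infty\Big(1-\E\,e^{-r\sum_i\rho^i(M)}\Big)\,dM=\Phi(x).
\]

\paragraph{Approximation by trial contests:} Round each $G^i$ up to the grid $W+\mathbb Z/n$, cap it at $W+n$, and run the same rule with the rounded indices. The result consists of finitely many contracts $C_A$, each started at a running minimum, so it is a trial contest. The rounded index is a nondecreasing function of $G^i$, so flows can again be replaced by $rG^i$. It exceeds $G^i$ by at most $1/n$ and is at least $G^i\wedge(W+n)$. The payoff is therefore at least
\[
W-\frac1n+\int_W^{W+n}\Big(1-\E\,e^{-r\sum_i\rho^i(M)}\Big)\,dM,
\]
which tends to $\Phi(x)$.

\paragraph{One worker:} If $N=1$, an implementable contest without idle time is a single trial. For the worker, a spell of idleness is equivalent to facing dismissal at rate $r$ for the length of the spell. The principal prefers this lottery because $W>0$. So no implementable contest pays more than $\phi(x,W)=\Phi(x)$. \qed

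\section{Extensions and limits}\label{sec:ext}

\subsection{The two indices}

The inequality $\pi\le rR$ holds whenever $\pi(X)$ is a submartingale, for instance when the type is a posterior belief and the reward is linear in it.

\begin{proposition}\label{prop:same}
Suppose Assumptions~\ref{a:order}--\ref{a:jump} hold, $X$ has no upward jumps, and $\pi\le rR$. Then before $\theta$, the running minimum of the index of the stream \eqref{eq:h} equals $G$.
\end{proposition}

\begin{proof}
Fix $M$. Let $v(x,m)$ be the value of freely stopping $h$ for $M$ when the state $(X_{t\wedge\theta},\uX_{t\wedge\theta})$ is $(x,m)$. Never stopping yields $R(x)$, so $v(x,m)\ge R(x)$. Also $v$ is nondecreasing in $m$. A higher $m$ delays promotion, and at the earlier promotion time the principal can still secure $\max\{M,R\}$.

Suppose that $v(x,m)=M$ and $m'\le m$. From $(m',m')$, the flow is at most $rR(x)\le rM$ until the type hits $x$, and the value there is $M$. So $v(m',m')=M$. It follows that $A=\{m:v(m,m)=M\}$ is a lower set. It also follows that the region $\{v=M\}$ is first entered at $\sigma_A$ if $\sigma_A<\theta$, and never otherwise.

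First entry into that region is an optimal stopping rule. So $v(m,m)=\Pi(C_A)\le\phi(m,M)$, and Proposition~\ref{prop:one} gives the reverse inequality. The index of $h$ therefore equals $\gamma(m)$ at $(m,m)$ and is at least $\gamma(m)$ at $(x,m)$. Without upward jumps the running minimum of $X$ is attained, and the claim follows.
\end{proof}

In general the original index contest can be suboptimal even with one worker. Take worker 2 of Section~\ref{sec:example} alone, with $\pi=\one_{[0,\infty)}$ and $W=0.95$. The index of $h$ is $1$ during his first trial and at most $9/1000$ after a failure. So that contest runs one standard trial. From type $\log3$, the reward is zero between the first jump and time $\log(1000/3)$, so $R(\log3)\le0.503$. The contest thus pays at most
\[
\tfrac49+\tfrac19(0.503)+\tfrac49W<0.93,
\]
which is less than taking $W$ at once.

\subsection{Variable costs with downward jumps}

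Assumption~\ref{a:jump} cannot be replaced by one-sided jumps. Take worker 2 of Section~\ref{sec:example} alone, with $\pi(x)=e^x$, $c=\one_{(-\infty,\log3)}$ and $W=1$. The thresholds at types $m\le0$ are unchanged. One standard trial followed by the outside option, which is what the original index contest prescribes, pays $a+\frac49$. The same bounds on $h$ show that no $C_A$ pays more.

Instead, use an independent clock to promote him at rate $\frac14$ until time $\log3$, and never afterwards. Dismiss him at his first jump. His expected flow of prizes equals his cost, so the contract is feasible. It pays at least
\[
1+\int_0^{\log3}e^{-9t/4}\,dt+\tfrac12\,3^{-9/4}=1+\tfrac49+\tfrac1{18}\,3^{-9/4}>a+\tfrac49 .
\]

\section{Conclusion}

The index contest is the right benchmark when each trial must pay for itself. It need not be optimal when the principal can reward today's effort with a promotion that depends on how other workers do later. I do not characterize the optimal contest in that unrestricted problem. The counterexample shows that it must sometimes leave a waiting worker with a strictly positive continuation value.

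\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Brown, D.~B., and J.~E. Smith (2013). Optimal sequential exploration: bandits, clairvoyants, and wildcats. \emph{Operations Research} 61, 644--665.
\item Durandard, T. (2023). Dynamic delegation in promotion contests. arXiv:2308.05668.
\item El Karoui, N., and I. Karatzas (1994). Dynamic allocation problems in continuous time. \emph{Annals of Applied Probability} 4, 255--286.
\item El Karoui, N., and I. Karatzas (1997). Synchronization and optimality for multi-armed bandit problems in continuous time. \emph{Computational and Applied Mathematics} 16, 117--151.
\item El Karoui, N., and X. Tan (2013). Capacities, measurable selection and dynamic programming. Part II: Application in stochastic control problems. arXiv:1310.3364.
\item Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. \emph{Annals of Probability} 15, 1527--1556.
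\item Marcet, A., and R. Marimon (2019). Recursive contracts. \emph{Econometrica} 87, 1589--1631.
\item McClellan, A. (2022). Experimentation and approval mechanisms. \emph{Econometrica} 90, 2215--2247.
\item Weber, R. (1992). On the Gittins index for multiarmed bandits. \emph{Annals of Applied Probability} 2, 1024--1033.
\item Whittle, P. (1980). Multi-armed bandits and the Gittins index. \emph{Journal of the Royal Statistical Society, Series B} 42, 143--149.
\end{list}

\end{document}
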